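\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Sch}{{\mathcal S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{sp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

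\begin{document}
\title[Real Paley--Wiener theorems on Lie groups]
{Real Paley--Wiener theorems on arbitrary connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the real Paley--Wiener theorem for Schwartz functions on every connected Lie group. For each bi-invariant differential operator $D$ and each $1\le p\le\infty$, the sequence $\|D^nf\|_p^{1/n}$ converges to the supremum of the modulus of the infinitesimal character at $D$, taken over the support of the Fourier transform of $f$. This answers a question of Andersen and de Jeu. We then determine exactly when the theorem extends to all smooth vectors in all $L^p$-spaces, and show that it is then a local spectral radius formula, valid in every bounded Banach representation. The criterion is that the differentials of the real and imaginary parts of the Duflo symbol of $D$ have purely imaginary adjoint spectrum. The same criterion decides whether $D$ has a smooth functional calculus on the Schwartz space. The main tool is an extension of Kostant's characteristic identity to arbitrary Lie algebras.
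\end{abstract}
\maketitle

\section{Introduction and overview}\label{sec:intro}

Real Paley--Wiener theorems recover information about the support of a transform from the growth of the iterates of an operator. The basic example states that, for a polynomial $P$, a Schwartz function $f$ on $\R^d$, and $1\le p\le\infty$,
\begin{equation}\label{eq:euclid}
\lim_{n\to\infty}\|P(\partial)^nf\|_p^{1/n}=\sup\{|P(i\lambda)|:\lambda\in\supp\mathcal Ff\}.
\end{equation}
After work of Bang \cite{Ba} and Tuan \cite{Tu}, this was proved in general by Andersen and de Jeu \cite{AdJ1}. In Section~5 of that paper they asked whether such theorems exist on non-abelian Lie groups, for the operators in the center of the enveloping algebra. They also conjectured that \eqref{eq:euclid} and its $L^p$-analogue are local spectral radius formulas, and asked for a general result on unbounded operators which would explain them. They treated compact connected groups in \cite{AdJ2}. In the present paper we consider these questions for all connected Lie groups.

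Let $G$ be such a group, with Lie algebra $\g$, and let $D$ be a bi-invariant differential operator on $G$. On almost every component $\pi_\omega$ of the regular representation, $D$ acts by a scalar $\chi_\omega(D)$. If $f\in L^2(G)$ has Fourier transform $(f_\omega)$, then the natural replacement for the right hand side of \eqref{eq:euclid} is
\[
R(D,f)=\operatorname{ess\,sup}\{|\chi_\omega(D)|:f_\omega\ne0\}.
\]
By the spectral theorem, $\|D^nf\|_2^{1/n}\to R(D,f)$. The problem is to pass to $p\neq2$. On $\R^d$ one does this by cutting off the Fourier transform smoothly. On a group of exponential volume growth this may be impossible, since $L^p$-multipliers can be forced to be holomorphic and the spectrum of $D$ can depend on $p$.

Our first main result, Theorem~\ref{thm:Schwartz}, is that the formula holds nevertheless. For every connected Lie group $G$, every bi-invariant $D$ and every $1\le p\le\infty$,
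\begin{equation}\label{eq:main}
\lim_{n\to\infty}\|D^nf\|_p^{1/n}=R(D,f)\qquad(f\in\Sch(G)).
\end{equation}
The Schwartz space $\Sch(G)$ is defined below. It is the usual one for $\R^d$ and for simply connected nilpotent groups, and it is $C^\infty(G)$ for compact groups. We do not assume that $G$ is unimodular, amenable, linear or of type~I.

For functions which do not decay, the answer depends on the operator. Let $W^p$ be the space of functions which lie in $L^p(G)$ together with all their derivatives. Let $\widehat D$ be the invariant polynomial which corresponds to $D$ under the Duflo isomorphism, and write
\[
\widehat D(i\xi)=p_1(\xi)+ip_2(\xi)\qquad(\xi\in\g^*),
\]
with $p_1$ and $p_2$ real. The differentials $dp_j(\xi)$ are elements of $\g$. We say that $D$ is \emph{of type} (R) if
\begin{equation}\label{eq:typeR}
\ad dp_1(\xi)\text{ and }\ad dp_2(\xi)\text{ have all their eigenvalues in }i\R\qquad(\xi\in\g^*).
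\end{equation}
Our second main result, Theorem~\ref{thm:classification}, is that $\lim_n\|D^nf\|_p^{1/n}$ exists for all $p$ and all $f\in W^p$ if, and only if, $D$ is of type (R). This condition is also equivalent to the single-valued extension property on all $L^p(G)$, to the existence of a smooth functional calculus on $\Sch(G)$, and to a Liouville property. When it holds, the limit is the radius of the local spectrum, and this is true for the smooth vectors of every bounded Banach representation (Theorem~\ref{thm:local}). The dividing line is neither polynomial growth nor amenability. All bi-invariant operators on $SL(2,\R)\ltimes\R^2$ are of type (R), whereas this fails on a four-dimensional solvable group.

The Euclidean proofs multiply $f$ by polynomials, which amounts to differentiating its Fourier transform. We multiply by matrix coefficients of tensor powers of the adjoint representation, which amounts to tensoring $\pi_\omega$ with these powers. In Section~\ref{sec:identity} we show that $D$ satisfies a monic polynomial equation on such a tensor product, and we compute the roots. They are real if $D$ is of type (R). In general they are not, but they grow only polynomially with the tensor power. In Section~\ref{sec:estimates} we deduce from this that non-real roots never contribute to a Schwartz function with $R(D,f)<\infty$. The main theorems follow in Sections~\ref{sec:realPW} and~\ref{sec:local}. Section~\ref{sec:literature} compares them with earlier work, and Section~\ref{sec:perspectives} states what we leave open.

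\bigskip

\textit{Notations and preliminaries.} We use left Haar measure. The enveloping algebra $U$ of $\g_\C$ acts on functions through the left regular representation, so that $Xf(x)=\frac{d}{dt}|_{t=0}f(\exp(-tX)x)$, and
\[
W^p=\{f\in C^\infty(G):uf\in L^p(G)\text{ for all }u\in U\}.
\]
The center $Z$ of $U$ is the algebra of bi-invariant differential operators. For $D\in Z$ we have $D(\varphi*f)=D\varphi*f=\varphi*Df$. The involution of $U$ is given by $X^*=-X$ for $X\in\g$. We call $D$ symmetric if $D=D^*$, and in general we write $D=\Re D+i\Im D$ with symmetric $\Re D$ and $\Im D$. Limits are taken in $[0,\infty]$, and $\sup\emptyset=0$.

Fix an inner product on $\g$ and the corresponding right invariant Riemannian metric. Let $|x|$ be the distance from $x$ to $e$, and put
\[
a(x)=\max(\|\Ad x\|,\|\Ad x^{-1}\|),\qquad w(x)=1+\inf_\gamma\int_\gamma a\,ds,
\]
where $\gamma$ runs over the paths from $e$ to $x$. Thus $w(x)=1+|x|$ on $\R^d$. The \emph{Schwartz space} $\Sch(G)$ is the Fr\'echet space of smooth functions defined by the seminorms $\|w^Nuf\|_2$, for $N\in\N$ and $u\in U$. We write $C_b^\infty(\C)$ for the Fr\'echet space of smooth functions on $\C$ which are bounded together with all their derivatives.

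We will use the following four known results.

\smallskip
(F1) (See \cite[\S\S1.11, 1.12, 10.3, 10.4]{Di2} and \cite{Du1}.) A functional $\ell\in\g_\C^*$ is \emph{regular} if the radical $\g_\ell$ of the form $\ell([\cdot,\c\,\!dot])$ on $\g_\C$ has minimal dimension. In that case $\g_\ell$ is abelian, and $\ell$ has a \emph{solvable polarization}, that is, a solvable subalgebra $\fb$ which is a maximal isotropic subspace. For a functional $\nu$ vanishing on $[\fb,\fb]$, let $M(\nu,\fb)$ be the $U$-module induced from the character $\nu+\frac12\tr\ad_{\g_\C/\fb}$ of $\fb$. There is an algebra isomorphism $D\mapsto\widehat D$ from $Z$ onto the algebra $\I$ of invariant polynomials on $\g_\C^*$, such that $D$ acts on $M(\ell,\fb)$ by $\widehat D(\ell)$ for all such $\ell$ and $\fb$. Its inverse is the constant coefficient operator defined by $\det^{1/2}\bigl(\sinh(\frac12\ad X)/\frac12\ad X\bigr)$, followed by symmetrization. In particular, $D$ is symmetric precisely when $\widehat D$ is real on $i\g^*$.

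\smallskip
(F2) (See \cite{Se,NS,Pe}.) In a unitary representation, the elements of $Z$ are essentially normal on the smooth vectors, with spectral projections in the center of the generated von Neumann algebra. Hence $Z$ acts by a character on a factor representation. We write $L^2(G)=\int^\oplus\mathcal H_\omega\,d\omega$ for the central decomposition, and $\chi_\omega$ for the characters. If $f\in W^2$, then $f_\omega$ is a smooth vector and $(uf)_\omega=uf_\omega$, for almost all $\omega$. The operators $F(D)$ on $L^2(G)$ commute with left and right translations.

\smallskip
(F3) (Duflo's theorem on the Plancherel measure \cite{Du2}; see also \cite{KT}.) Suppose that $G$ is simply connected and that $\g$ is the Lie algebra of a real linear algebraic group. Then, for almost every $\omega$, there is an $\ell\in i\g^*$ such that $\chi_\omega(D)=\widehat D(\ell)$ for all $D\in Z$.

\smallskip
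(F4) (Langlands and Robinson; see \cite[Chapters I and III]{Ro}.) Let $m\in\N$, and let $(X_j)$ be a basis of $\g$. The operator $-(-\sum X_j^2)^m$ generates a convolution semigroup $(\kappa_t)_{t>0}$ of smooth functions. In every strongly continuous Banach representation, $\pi(\kappa_t)\to1$ strongly as $t\to0$. For $u\in U$ and $c>0$,
\[
\int_G|u\kappa_t(x)|e^{c|x|}\,dx\le C_{u,c}\,t^{-(\deg u)/2m}\qquad(0<t\le1).
\]

\section{A characteristic identity for arbitrary Lie algebras}\label{sec:identity}

Let $\rho$ be a representation of $\g_\C$ on a space $V$ of finite dimension $d$. Let $\Omega$ be the set of regular $\ell$ for which the number of distinct weights of $\g_\ell$ on $V$ is maximal. It is a non-empty Zariski open invariant cone in $\g_\C^*$.

Let $\ell\in\Omega$, and let $\fb$ be a solvable polarization at $\ell$. By Lie's theorem, $\fb$ acts triangularly on $V$, with diagonal characters $\mu_1,\dots,\mu_d$. We extend these by zero on the orthogonal complement of $\fb$. Their norms are then bounded independently of $\ell$ and $\fb$. For $s\in\C^d$, $P\in\I$ and a sequence of indices $J=(i_1,\dots,i_j)$, we put $|J|=j$ and
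\[
\ell_s=\ell+\sum_is_i\mu_i,\qquad \mu_J=\mu_{i_1}+\dots+\mu_{i_j},\qquad
P_J(\ell)=\frac{\partial^jP(\ell_s)}{\partial s_{i_1}\cdots\partial s_{i_j}}\Big|_{s=0}.
\]
Since $\ell_s$ vanishes on $[\fb,\fb]$, a dimension count shows that $\fb$ is a polarization at $\ell_s$ whenever $\ell_s$ is regular. The first lemma shows that the choice of $\fb$ does not matter.

\begin{lemma}\label{lem:symmetric}
Let $P\in\I$.
\begin{enumerate}
\item[(a)] Every polynomial in the numbers $P_J(\ell)$ which is invariant under renumbering the $\mu_i$ depends only on $\ell$, and is the restriction to $\Omega$ of an element of $\I$.
\item[(b)] Suppose that $\rho=\ad\oplus\ad^*$, that $P=\widehat D$ with $D$ symmetric, and that $\ell\in\Omega\cap i\g^*$. Then complex conjugation permutes the family $(P_J(\ell))_{|J|=j}$, for each $j$. If $D$ is of type \textup{(R)}, then all $P_J(\ell)$ are real.
\end{enumerate}
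\end{lemma}

\begin{proof}
The spaces $\g_\ell$ form a holomorphic vector bundle over $\Omega$. Since the number of distinct weights is constant, the weights $m_1(\ell),\dots,m_d(\ell)$ of $\g_\ell$ on $V$, listed with multiplicity, can locally be chosen holomorphically, and two of them which agree at a point agree near it.

Let $F$ be a holomorphic germ on $\Omega$ which is locally constant along coadjoint orbits. Then $dF(\ell)\in\g_\ell$, and we can define
\[
\partial_iF(\ell)=m_i(\ell)\bigl(dF(\ell)\bigr).
\]
This is a holomorphic eigenvalue of $\rho(dF(\ell))$, and the spectrum of that operator is locally constant along orbits. Hence $\partial_iF$ is a germ of the same kind.

For small $s$, the polarization $\fb$ contains $\g_{\ell_s}$. The restrictions of the $\mu_i$ to $\g_{\ell_s}$ are therefore its weights. By continuity we can number them, independently of $s$, so that $\mu_i$ restricts to $m_i(\ell_s)$. Then $\partial F(\ell_s)/\partial s_i=(\partial_iF)(\ell_s)$, and by induction
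\begin{equation}\label{eq:PJ}
P_J(\ell)=\partial_{i_1}\cdots\partial_{i_j}P(\ell).
\end{equation}
Thus an expression as in (a) is a single-valued invariant holomorphic function on $\Omega$. It is $O((1+|\ell|)^N)$ for some $N$, because the $\mu_i$ are bounded. By the theorems of Riemann and Liouville, it is a polynomial.

For (b), put $F^\dagger(\xi)=\overline{F(-\bar\xi)}$ for germs at $\ell$. Since $\rho$ is real and self-dual, the map $\mu\mapsto-\bar\mu$ takes the weights at $-\bar\xi$ to those at $\xi$. Hence there is a permutation $\sigma$ such that $(\partial_iF)^\dagger=\partial_{\sigma i}F^\dagger$. As $P^\dagger=P$, we obtain $\overline{P_J(\ell)}=P_{\sigma J}(\ell)$.

If $D$ is of type (R), then $\rho(dP)$ has real eigenvalues on $i\g^*$. Hence $\partial_{\sigma i}P=(\partial_iP)^\dagger=\partial_iP$ as germs. The left hand side of \eqref{eq:PJ} does not depend on the order of the indices, so we can move each index in turn to the last position and apply $\sigma$ to it. This gives $P_{\sigma J}=P_J$.
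\end{proof}

For $D\in Z$ and $k\in\N$, let $D^{(k)}\in U\otimes\End V^{\otimes k}$ be the image of $D$ under the homomorphism given by $X\mapsto X\otimes1+1\otimes\rho^{\otimes k}(X)$. It describes the action of $D$ on the tensor product of any $U$-module with $V^{\otimes k}$. We identify $Z$ with $Z\otimes1$.

\begin{theorem}\label{thm:identity}
There is a monic polynomial $\Pi_{D,k}\in Z[z]$ such that
\[
\widehat\Pi_{D,k}(\ell)(z)=\prod_{|J|=k}\bigl(z-\widehat D(\ell+\mu_J)\bigr)\qquad(\ell\in\Omega).
\]
It satisfies $\Pi_{D,k}(D^{(k)})=0$.
\end{theorem}

\begin{proof}
The existence follows from Taylor's formula and Lemma~\ref{lem:symmetric}(a).

By (F1), $D$ acts on $M(\ell_s,\fb)$ by $\widehat D(\ell_s)$ for small $s$. In a Poincar\'e--Birkhoff--Witt basis this is a polynomial identity in $s$, so it holds for all $s$. The module $M(\ell,\fb)\otimes V^{\otimes k}$ is induced from a twist of the $\fb$-module $V^{\otimes k}$. It therefore has a filtration with quotients $M(\ell+\mu_J,\fb)$, $|J|=k$, and is annihilated by $\Pi_{D,k}(D^{(k)})$. Consequently, each matrix entry $u\in U$ of $\Pi_{D,k}(D^{(k)})$ annihilates $M(t\ell,\fb)$, for all $\ell\in\Omega$ and $t\ne0$.

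Suppose that $u\ne0$ has degree $n$. Write $u=\sum_\alpha Y^\alpha u_\alpha$, where the $Y^\alpha$ are the ordered monomials in a basis of a complement of $\fb$, and $u_\alpha\in U(\fb)$ has degree at most $n-|\alpha|$. Applying $u$ to the generator of $M(t\ell,\fb)$ shows that the character $t\ell+\frac12\tr\ad_{\g_\C/\fb}$ vanishes at every $u_\alpha$. Taking the coefficient of $t^{n-|\alpha|}$, we see that the principal symbol of $u$ vanishes at $\ell$. This is impossible, since $\Omega$ is dense.
\end{proof}

From now on $\rho=\Ad\oplus\Ad^*$, so that $\|\rho(x)\|=a(x)$. For a character $\chi$ of $Z$, let $\Lambda_k(D,\chi)$ be the set of roots of $\chi(\Pi_{D,k})$. Let $\X$ be the closure, for pointwise convergence, of the set of characters $D\mapsto\widehat D(\ell)$ with $\ell\in i\g^*$. In general $Z$ contains no elliptic operator, and part (b) of the next result provides a substitute.

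\begin{proposition}\label{prop:roots}
Let $D\in Z$ be symmetric.
\begin{enumerate}
\item[(a)] If $D$ is of type \textup{(R)}, then $\Lambda_k(D,\chi)\subset\R$ for all $k\in\N$ and $\chi\in\X$.
\item[(b)] In all cases there are a symmetric $E\in Z$ and constants $M,C\ge1$ with the following property. For all $k\in\N$ and $\chi\in\X$ we have $\chi(E)\ge0$ and
\begin{align*}
|z|&\le C(\chi(E)+k^M)&&(z\in\Lambda_k(D,\chi)),\\
\Re z&\ge\tfrac12\chi(E)-Ck^M&&(z\in\Lambda_k(E,\chi)).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
The roots of a monic polynomial depend continuously on its coefficients. We may thus assume that $\chi$ is given by some $\ell\in\Omega\cap i\g^*$. Part (a) then follows from Lemma~\ref{lem:symmetric}(b).

For (b), let $P=\widehat D$ have degree at most $m\ge1$. Give $P_J$ the weight $m-|J|$, and put
\[
L=\max_{|J|<m}|P_J(\ell)|^{1/(m-|J|)}.
\]
The $P_J(\ell)$ with $|J|=m$ are bounded independently of $\ell$. For $0\le j<m$ and $1\le l\le d^j$, let $Q_{j,l}$ be the $l$-th elementary symmetric function of $(P_J)_{|J|=j}$. By Lemma~\ref{lem:symmetric}, it belongs to $\I$ and is real on $i\g^*$. Let $M$ be a common multiple of the numbers $2l(m-j)$, and define $E$ by
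\[
\widehat E=\sum_{j,l}Q_{j,l}^{\,M/(l(m-j))}.
\]
The exponents are even. The usual comparison between the roots and the coefficients of a polynomial therefore gives $C^{-1}L^M\le\widehat E(\ell)\le CL^M$.

By construction, $\widehat E(\ell)$ is a weighted homogeneous polynomial of degree $M$ in the derivatives of $s\mapsto P(\ell_s)$ at $0$. The value $\widehat E(\ell_s)$ is the same polynomial in the derivatives at $s$. Indeed, this holds for small $s$ because $\fb$ is a polarization at $\ell_s\in\Omega$, and both sides are polynomials in $s$. If $\sum|s_i|\le k$, then Taylor's formula shows that the $J$-th derivative at $s$ differs from $P_J(\ell)$ by $O(k(L+k)^{m-|J|-1})$. Hence
\[
|\widehat E(\ell_s)-\widehat E(\ell)|\le Ck(L+k)^{M-1}\le\tfrac12\widehat E(\ell)+C'k^M.
\]
Likewise $|P(\ell_s)|\le C(L+k)^m\le C'(\widehat E(\ell)+k^M)$.
\end{proof}

\section{Estimates in the Schwartz space}\label{sec:estimates}

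Along a path of unit speed, $|da/ds|\le Ca$. Moreover, $a$ is submultiplicative, and right translation by $x$ takes a path from $e$ to $y$ to one from $x$ to $yx$. It follows that
\begin{equation}\label{eq:w}
a\le Cw,\qquad w(yx)\le w(x)+|y|e^{C|y|}a(x)\le e^{C'|y|}w(x).
\end{equation}
In particular, for all $k\geq0$ and $1\le p\le\infty$,
\begin{equation}\label{eq:young}
\|w^k(\varphi*f)\|_p\le\|e^{C'k|\cdot|}\varphi\|_1\,\|w^kf\|_p.
\end{equation}

\begin{lemma}\label{lem:volume}
There is an $N$ such that $w^{-N}\in L^1(G)$. Consequently, the $L^2$-norm in the definition of $\Sch(G)$ may be replaced by any $L^p$-norm.
\end{lemma}

\begin{proof}
Let $r\ge2$, and call a quantity \emph{moderate} if it is at most $Cr^C$, with $C$ independent of $r$. We show that $\{w<r\}$ has moderate volume. This set is the image of the corresponding set in the universal cover, so we may assume that $G$ is simply connected.

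Let $\mathfrak r$ be the radical of $\g$, and let $\mathfrak v$ be a linear complement of $\mathfrak h=[\g,\mathfrak r]$ in $\mathfrak r$. Let $\mathfrak s=\mathfrak k+\mathfrak p$ be a Cartan decomposition of a Levi subalgebra, and let $H,S,K$ be the analytic subgroups. The map
\begin{equation}\label{eq:coordinates}
(h,Y,k,T)\mapsto x=h\,(\exp Y)\,k\exp T
\end{equation}
is a diffeomorphism from $H\times\mathfrak v\times K\times\mathfrak p$ onto $G$. The group $H$ is nilpotent and $K$ is the product of a compact group and a vector group, so both have polynomial volume growth. The function $a$ is bounded on $K$.

Let $x$ run through a path from $e$ with $\int a\,ds<r$. This path has length less than $r$, and $a\le Cr$ along it. The maps $x\mapsto Y$ and $x\mapsto k\exp T$ are homomorphisms, and $k\exp T\mapsto T$ is Lipschitz because $K\backslash S$ has non-positive curvature. Hence the paths of $Y$, $k\exp T$ and $T$ have length $O(r)$. The action on $\g/\mathfrak r$ shows that $|T|\le C\log r$.

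On an irreducible subquotient of $\g_\C$, the radical acts by scalars, $H$ acts trivially, and $S$ acts with determinant one. Taking determinants, we see that the eigenvalues of $\Ad\exp(\pm Y)$ have modulus $O(r)$. Since $|Y|=O(r)$, it follows that $a(\exp tY)$ is moderate for $|t|\le1$. The same is true of $a(\exp tT)$, hence of $a(h)$, and of the differentials of $\exp$ at $Y$ and at $T$.

The differentials of multiplication and inversion are controlled by $a$. Solving for $k$ and then for $h$, we find that their paths have moderate length. Thus $\{w<r\}$ is the image under \eqref{eq:coordinates} of a set of moderate volume, on which the differential is moderate. Left Haar measure differs from Riemannian volume by the modular function, which is bounded by a power of $a$. This proves the first assertion. The second follows from H\"older's inequality, \eqref{eq:w}, and the Sobolev inequality on right translates of a fixed ball.
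\end{proof}

\begin{lemma}\label{lem:tempered}
For every connected Lie group, $\chi_\omega\in\X$ for almost all $\omega$.
\end{lemma}

\begin{proof}
We claim that $D\ge0$ on $L^2(G)$ whenever $\widehat D\ge0$ on $i\g^*$. First let $G$ be simply connected. Realize $\g$ as a matrix algebra, and let $\g'$ be its algebraic hull, with simply connected group $G'$. Then $\g$ is an ideal of $\g'$, and $D$ is central in $U(\g'_\C)$. By the formula in (F1), its symbol for $\g'$ is the pull-back of $\widehat D$. By (F3), $D\ge0$ on $L^2(G')$. The restriction of this representation to the closed subgroup $G$ is a multiple of $L^2(G)$, which proves the claim in this case.

In general, $L^2(G)$ is weakly contained in the regular representation of the universal cover, since the kernel of the covering is abelian. Positivity of $D$ means positivity of $\psi^**D\psi$ for all test functions $\psi$, and this passes to weakly contained representations. The claim follows.

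Now let $(D_j)$ be a countable basis of $Z$ consisting of symmetric elements. If $\chi_\omega\notin\X$, then $\chi_\omega(D)<0$ for some $D=\sum_{j\le n}(D_j-c_j)^2-c_0$, with rational $c_j$, such that $\widehat D\ge0$ on $i\g^*$. For each of these countably many $D$, this happens only on a null set.
\end{proof}

We come to the key estimate. For $D\in Z$, let $\Sch_D=\Sch(G)$ if $D$ is of type (R), and let $\Sch_D=\{f\in\Sch(G):R(D,f)<\infty\}$ otherwise. This linear space is stable under $U$ and under left convolution with the kernels $\kappa_t$.

\begin{proposition}\label{prop:key}
Let $D\in Z$ be symmetric. Then $e^{itD}$ maps $\Sch_D$ into itself. For every continuous seminorm $q$ on $\Sch(G)$, there are a continuous seminorm $q'$ and an integer $N$ such that
\begin{equation}\label{eq:key}
q(e^{itD}f)\le(1+|t|)^Nq'(f)\qquad(f\in\Sch_D,\ t\in\R).
\end{equation}
\end{proposition}

\begin{proof}
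Let $E$ and $M$ be as in Proposition~\ref{prop:roots}(b), and let $m\ge1$ bound the degrees of $D$ and $E$.

\emph{Step 1: regularization.} Call $f\in\Sch(G)$ \emph{entire} if $q(D^nf)+q(E^nf)\le C_q^nn^{n/2}$ for all $n\ge1$ and all continuous seminorms $q$. The entire functions form a $U$-stable linear space. For such $f$, the power series of $e^{cD}f$ and $e^{cE}f$ converge in $\Sch(G)$ for all $c\in\C$, and their sums agree with the spectral definition.

For any $f\in\Sch(G)$, the functions $\kappa_\varepsilon*f$ are entire. This follows from (F4), \eqref{eq:young} and the identity
\[
uD^n(\kappa_\varepsilon*f)=u\kappa_{\varepsilon/2}*(D\kappa_{\varepsilon/2n})^{*n}*f,
\]
and from its analogue for $E$. They converge to $f$ in $\Sch(G)$, by (F4) applied to weighted Sobolev spaces. Since $\Sch(G)$ is complete, it is enough to prove \eqref{eq:key} for entire $f\in\Sch_D$. We fix such an $f$.

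\emph{Step 2: reduction to linear algebra.} For $g\in\Sch(G)$, define
\[
\iota_kg(x)=g(x)\rho(x)^{\otimes k},\qquad\iota_kg\in W^2\otimes\End V^{\otimes k}.
\]
For fixed $k$, the norms $\|\iota_kg\|_2$ and $\|a^kg\|_2$ are equivalent. The map $\iota_k$ intertwines left translation with its tensor product with left multiplication by $\rho^{\otimes k}$. Hence $\iota_kD=D^{(k)}\iota_k$ and $\iota_kE=E^{(k)}\iota_k$.

Put $\xi_{k,\omega}=(\iota_kf)_\omega$. By Theorem~\ref{thm:identity}, this vector generates a finite dimensional space $L_{k,\omega}$ under the commuting operators $D^{(k)}$ and $E^{(k)}$. Entire functions of these operators are therefore defined on it. By Step~1, $(\iota_ke^{cD}f)_\omega=e^{cD^{(k)}}\xi_{k,\omega}$ almost everywhere, and similarly for $E$.

If a vector $\xi$ is annihilated by $(A-z_1)\cdots(A-z_n)$, then Newton's interpolation formula gives
\[
F(A)\xi=\sum_{l=0}^{n-1}F[z_1,\dots,z_{l+1}]\,(A-z_1)\cdots(A-z_l)\xi.
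\]
The divided difference of order $l$ is bounded by the maximum of $|F^{(l)}|$ on the convex hull of the $z_i$. Write $\|F\|_\Lambda$ for the maximum of all $|F^{(l)}|$ with $l<d^k$ on the convex hull of $\Lambda$. Applying the formula to both operators, we obtain, for entire $F_1$ and $F_2$,
\begin{equation}\label{eq:newton}
\|F_1(D^{(k)})F_2(E^{(k)})\xi_{k,\omega}\|\le
\|F_1\|_{\Lambda_k(D,\chi_\omega)}\|F_2\|_{\Lambda_k(E,\chi_\omega)}\,b_k(\omega).
\end{equation}
Here $b_k(\omega)=\sum_u\|(u\otimes1)\xi_{k,\omega}\|$, with $u$ in a finite subset of $U$ which depends only on $D$, $E$ and $k$. Indeed, the roots are bounded by $1+\sum|\chi_\omega(c)|$, where $c\in Z$ runs over the coefficients of $\Pi_{D,k}$ and $\Pi_{E,k}$, and the factors $|\chi_\omega(c)|$ can be absorbed into $u$. By Leibniz's rule, $\|b_k\|_{L^2(d\omega)}\le q_k(f)$ for a continuous seminorm $q_k$.

\emph{Step 3: only real roots contribute.} We claim that $D^{(j)}$ has only real eigenvalues on $L_{j,\omega}$, for every $j$ and almost every $\omega$. If $D$ is of type (R), this follows from Proposition~\ref{prop:roots}(a) and Lemma~\ref{lem:tempered}.

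Otherwise $R=R(D,f)$ is finite. Fix $j$ and an integer $y$, and put $r=(R^2+y^2)^{1/2}$. For $k>j$, consider
\[
g_n=(D-iy)^n\exp(-nE/k^M)f\in\Sch(G).
\]
Since $E\ge0$, we have $\|g_n\|_2\le r^n\|f\|_2$. By Proposition~\ref{prop:roots}(b), the product of the first two factors on the right of \eqref{eq:newton} is in this case at most
\[
n^{2d^k}\Bigl(C_1(\chi_\omega(E)+k^M)\exp\bigl(-\chi_\omega(E)/2k^M\bigr)\Bigr)^n
\le n^{2d^k}(2C_1k^M)^n.
\]
The constant $C_1$ does not depend on $k$, $n$ or $\omega$. Hence $\limsup_n\|a^kg_n\|_2^{1/n}\le2C_1k^M$, and H\"older's inequality gives
\[
\limsup_{n\to\infty}\|\iota_jg_n\|_2^{1/n}\le r_k,\qquad\text{where }r_k=r^{1-j/k}(2C_1k^M)^{j/k}.
\]
For $r'>r_k$ the series $\sum_n(r')^{-2n}\|\iota_jg_n\|_2^2$ converges. The same bound therefore holds for $\limsup_n\|(\iota_jg_n)_\omega\|^{1/n}$, for almost all $\omega$. Since $\xi_{j,\omega}$ generates $L_{j,\omega}$, every joint eigenvalue $(z,z')$ of $(D^{(j)},E^{(j)})$ on this space satisfies
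\[
|z-iy|\,|\exp(-z'/k^M)|\le r_k.
\]
Outside one null set, this holds for all $k>j$ and all integers $y$. The space $L_{j,\omega}$ does not depend on $k$, and $r_k\to r$ as $k\to\infty$. Thus $|z-iy|^2\le R^2+y^2$ for all integers $y$, which forces $z\in\R$. This proves the claim.

The factors of $\chi_\omega(\Pi_{D,j})(D^{(j)})$ which belong to non-real roots are now known to be invertible on $L_{j,\omega}$. We may therefore omit them in Newton's formula. With $F_1(z)=e^{itz}$ and $F_2=1$, this yields
\begin{equation}\label{eq:adweight}
\|a^je^{itD}f\|_2\le C_j(1+|t|)^{d^j}q_j(f).
\end{equation}

\emph{Step 4: from $a$ to $w$.} Let $\phi=\psi*w$, where $0\le\psi\in C_c^\infty(G)$ has integral one. By \eqref{eq:w}, $\phi\ge1$ is comparable to $w$. Also $|u\phi|\le C_ua$ for $u\in\g U$, since then $\int u\psi=0$. For $\beta\ge\frac12$, the commutator $[D,\phi^\beta]$ is thus a finite sum $\sum_uc_uu$, with $u\in U$ and coefficient functions satisfying
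\[
|c_u|\le C\phi^{\beta-1}a^m\le C(\phi^{\beta-1/2}+a^{2m\beta}).
\]
Differentiating $e^{-itD}\phi^\beta e^{itD}f$, and using that $e^{itD}$ is unitary, we obtain
\[
\|\phi^\beta e^{itD}f\|_2\le\|\phi^\beta f\|_2+C\sum_u\int_{-|t|}^{|t|}
\bigl\|(\phi^{\beta-1/2}+a^{2m\beta})e^{isD}uf\bigr\|_2\,ds.
\]
The functions $uf$ are again entire elements of $\Sch_D$. By \eqref{eq:adweight} and induction on $2\beta$, \eqref{eq:key} holds for $q=\|\phi^\beta\cdot\|_2$. Since $e^{itD}$ commutes with $U$, it holds for all $q$.
\end{proof}

\begin{corollary}\label{cor:calculus}
Let $D\in Z$ and $f\in\Sch_D$. Then $F\mapsto F(D)f$ is a continuous map from $C_b^\infty(\C)$ into $\Sch(G)$. If $\theta\in C_c^\infty(\C)$ equals $1$ near $0$, then $(\theta(\cdot/r)F)(D)f\to F(D)f$ in $\Sch(G)$ as $r\to\infty$.
\end{corollary}

\begin{proof}
Put $F_0(z)=F(z)(1+|z|^2)^{-2}$. Fourier inversion on $\R^2$ expresses $F(D)f$ as the integral of
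\[
e^{it_1\Re D}e^{it_2\Im D}(1+D^*D)^2f
\]
against the Fourier transform of $F_0$. Proposition~\ref{prop:key} applies to both exponentials. Hence each Schwartz seminorm of $F(D)f$ is at most $C\sum_{|\alpha|\le N}\|\partial^\alpha F_0\|_1$, for some $C$ and $N$. Both assertions follow.
\end{proof}

\section{Real Paley--Wiener theorems}\label{sec:realPW}

On $\R^d$, the lower bound in \eqref{eq:main} is obtained from test functions with small spectrum. These need not exist on $G$, so we argue differently.

\begin{proposition}\label{prop:lower}
Let $D\in Z$, $f\in\Sch(G)$ and $1\le p\le\infty$. Then
\[
\liminf_{n\to\infty}\|D^nf\|_p^{1/n}\ge R(D,f).
\]
\end{proposition}

\begin{proof}
We may assume that $f\ne0$ and that the left hand side $L$ is finite. Let $m$ be the degree of $D$. Choose $0\le\psi_k\in C_c^\infty(G)$ of integral one, supported in $\{|x|\le1/k\}$, with $\|D\psi_k\|_1\le Ck^m$. Put $\varphi_k=\psi_k*\psi_k^*$ and $T_kg=D\varphi_k*g$. Then $T_k^nf=\varphi_k^{*n}*D^nf$, and by \eqref{eq:young},
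\[
\|T_k^nf\|_p\le\|D^nf\|_p,\qquad\|w^kT_k^nf\|_p\le(C_1k^m)^n\|w^kf\|_p,
\]
with $C_1$ independent of $k$ and $n$.

Let $\Delta$ be the modular function. By Lemma~\ref{lem:volume}, there is an $N$ such that
\[
\|\varphi*g\|_2\le\|\varphi\|_2\|\Delta^{-1/2}g\|_1\le C\|\varphi\|_2\|w^Ng\|_p.
\]
For $k>N$, H\"older's inequality now gives
\[
\|T_k^{n+1}f\|_2\le C_k\|D^nf\|_p^{1-N/k}(C_1k^m)^{nN/k}.
\]
Convolution with $\varphi_k$ is self-adjoint and commutes with $Z$, so $T_k$ is a bounded normal operator on $L^2(G)$. Hence $(\|T_k^nf\|_2/\|f\|_2)^{1/n}$ is non-decreasing in $n$, and
\[
(\|T_k^jf\|_2/\|f\|_2)^{1/j}\le L^{1-N/k}(C_1k^m)^{N/k}\qquad(j\in\N).
\]
As $k\to\infty$, we have $T_k^jf\to D^jf$ in $L^2(G)$. Thus $\|D^jf\|_2\le L^j\|f\|_2$ for all $j$, and the spectral theorem gives $R(D,f)\le L$.
\end{proof}

\begin{theorem}\label{thm:Schwartz}
Let $G$ be a connected Lie group, $D\in Z$ and $f\in\Sch(G)$. Then
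\[
\lim_{n\to\infty}\|D^nf\|_p^{1/n}=R(D,f)\qquad(1\le p\le\infty).
\]
Moreover, for $0<R<\infty$ the following are equivalent:
\begin{enumerate}
\item[(a)] $R(D,f)\le R$;
\item[(b)] for every $N$ there are $C$ and $N'$ such that
\[
|D^nf(x)|\le Cn^{N'}R^nw(x)^{-N}\qquad(n\in\N,\ x\in G).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), so that $f\in\Sch_D$. Let $\theta\in C^\infty(\R)$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put $F_n(z)=z^n\theta(n(|z|/R-1))$. Then $D^nf=F_n(D)f$, and the derivatives of $F_n$ of order $l$ are $O(n^lR^n)$. Corollary~\ref{cor:calculus} and Lemma~\ref{lem:volume} give (b).

By Lemma~\ref{lem:volume}, (b) implies that $\limsup_n\|D^nf\|_p^{1/n}\le R$ for all $p$. Together with Proposition~\ref{prop:lower}, this shows that (b) implies (a), and proves the limit formula.
\end{proof}

\section{Connection with local spectral theory}\label{sec:local}

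Let $T$ be a closed operator in a Banach space $B$, and let $v\in B$. The \emph{local spectrum} $\sigma_T(v)$ is the complement of the union of the open sets $O\subset\C$ on which $(T-z)h(z)=v$ has a solution $h:O\to B$ which is analytic and takes values in the domain of $T$. If, for $v=0$, every such solution vanishes, then $T$ has the \emph{single-valued extension property} (SVEP).

Let $\pi$ be a bounded strongly continuous representation of $G$ on $B$, or the left regular representation on $B=L^\infty(G)$. Let $B^\infty$ be the space of smooth vectors, which is $W^p$ for $B=L^p(G)$. For $D\in Z$ we define a closed operator $D_\pi$ by declaring that $D_\pi v=v'$ if
\begin{equation}\label{eq:weak}
\pi(D\psi)v=\pi(\psi)v'\qquad(\psi\in C_c^\infty(G)).
\end{equation}
It extends the action of $D$ on $B^\infty$. On $L^p(G)$ it is the distributional action on $\{f:Df\in L^p(G)\}$, which is the operator considered in \cite{AdJ1}. Since $C_c^\infty(G)$ is dense in $W^1$, equation \eqref{eq:weak} remains true for $\psi\in\Sch(G)$.

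Suppose that $D$ is of type (R). By the Dixmier--Malliavin theorem \cite{DM}, each $v\in B^\infty$ is a finite sum $\sum\pi(\varphi_j)v_j$ with $\varphi_j\in C_c^\infty(G)$. (For $L^\infty(G)$ one applies it to the subspace on which $\pi$ is strongly continuous.) For $F\in C_b^\infty(\C)$, put
\[
F(D)v=\sum_j\pi(F(D)\varphi_j)v_j\in B^\infty.
\]
Since $F(D)$ commutes with translations on both sides,
\begin{equation}\label{eq:module}
\pi(\psi)F(D)v=\pi(F(D)\psi)v\qquad(\psi\in C_c^\infty(G)).
\end{equation}
Hence $F(D)v$ does not depend on the decomposition of $v$. By Corollary~\ref{cor:calculus}, $F\mapsto F(D)v$ is a $B$-valued distribution on $\C$. We denote its support by $\spec_D(v)$. The same corollary shows that $F(D)v=0$ for every $F\in C_b^\infty(\C)$ which vanishes near $\spec_D(v)$.

For $f\in\Sch(G)\subset L^p(G)$, the set $\spec_D(f)$ is the essential range of $\chi_\omega(D)$ on $\{f_\omega\ne0\}$. For $G=\R^d$, $D=P(\partial)$ and $f\in W^p$, it is the closure of $\{P(i\lambda):\lambda\in\supp\mathcal Ff\}$.

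\begin{theorem}\label{thm:local}
Let $D\in Z$ be of type \textup{(R)}, and let $\pi$ be as above. Then $D_\pi$ has SVEP. For every $v\in B^\infty$ we have $\sigma_{D_\pi}(v)=\spec_D(v)$ and
\[
\lim_{n\to\infty}\|D_\pi^nv\|^{1/n}=\sup\{|z|:z\in\sigma_{D_\pi}(v)\}.
\]
\end{theorem}

\begin{proof}
Suppose that $(D_\pi-z)h(z)=v$ on $O$, with $h$ analytic. Let $F\in C_c^\infty(\C)$ and $\psi\in C_c^\infty(G)$. For $z\notin\supp F$, put $F_z(\zeta)=F(\zeta)/(\zeta-z)$. By \eqref{eq:weak},
\begin{equation}\label{eq:glue}
\pi(F_z(D)\psi)v=\pi(F(D)\psi)h(z)\qquad(z\in O\setminus\supp F).
\end{equation}
If $\supp F\subset O$, then the two sides combine to an entire function of $z$. At infinity it equals $-z^{-1}\pi(F(D)\psi)v+O(|z|^{-2})$. By Liouville's theorem it vanishes, and \eqref{eq:module} gives $F(D)v=0$. Thus $\spec_D(v)\subset\sigma_{D_\pi}(v)$.

Now let $v=0$ and $z\in O$. We have just seen that $\pi(F(D)\psi)h(z)=0$ if $\supp F\subset O$. By \eqref{eq:glue}, this is also true if $z\notin\supp F$. It therefore holds for all $F\in C_c^\infty(\C)$. By Corollary~\ref{cor:calculus}, $\pi(\psi)h(z)=0$ for all $\psi$, so that $h(z)=0$. This proves SVEP.

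If $z_0\notin\spec_D(v)$, choose $\theta\in C_c^\infty(\C\setminus\spec_D(v))$ which equals $1$ near $z_0$, and put $H_z(\zeta)=(1-\theta(\zeta))/(\zeta-z)$. Then $h(z)=H_z(D)v$ is analytic near $z_0$, and $(D_\pi-z)h(z)=v$. Hence the two spectra are equal.

Let $R=\sup\{|z|:z\in\spec_D(v)\}$. If $r>R$, choose $\theta\in C_c^\infty(\{|z|<r\})$ which equals $1$ near $\spec_D(v)$. Then $D_\pi^nv=(z^n\theta)(D)v=O(r^n)$. If $0<r<R$, choose $F\in C_c^\infty(\{|z|>r\})$ and $\psi\in C_c^\infty(G)$ with $\pi(F(D)\psi)v\ne0$. Then
\[
0<\|\pi(F(D)\psi)v\|=\bigl\|\pi\bigl((z^{-n}F)(D)\psi\bigr)D_\pi^nv\bigr\|\le Cr^{-n}\|D_\pi^nv\|.
\]
These two estimates prove the limit formula.
\end{proof}

The converse rests on a form of parabolic induction which is available in every connected Lie group.

\begin{proposition}\label{prop:eigen}
Suppose that $D\in Z$ is not of type \textup{(R)}. Then there are a non-constant polynomial $\vartheta$ and a holomorphic map $s\mapsto\Phi_s$ from $\{0<\Re s<1\}$ into $W^\infty\setminus\{0\}$, such that $D\Phi_s=\vartheta(s)\Phi_s$.
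\end{proposition}

\begin{proof}
The failure of \eqref{eq:typeR} is an open condition on $\xi$. We can therefore choose a regular $\ell=i\xi$ and $X\in\{dp_1(\xi),dp_2(\xi)\}\subset\g_\ell$, such that $\ad X$ has an eigenvalue outside $i\R$. Grade $\g$ by the real parts of the eigenvalues of $\ad X$, and let $\g=\fn^-\oplus\fm\oplus\fn^+$ be the decomposition according to their signs.

Since $X\in\g_\ell$ and $\g_\ell$ is abelian, $\ell$ vanishes on $\fn^\pm$ and $\g_\ell\subset\fm_\C$. The form $\ell([\cdot,\cdot])$ thus pairs $\fn^-$ and $\fn^+$ non-degenerately, and both are isotropic and orthogonal to $\fm$. In particular $\fn^-\ne0$. Let $\nu$ be the real character $\tr\ad_{\fn^-}$ of $\fm$, extended by zero on $\fn^\pm$. Then $\nu(X)<0$. Hence $\nu(d\widehat D(\ell))\ne0$, and $\widehat D(\ell-s\nu)$ is not constant in $s$.

Since $D$ has degree zero for the grading, the Poincar\'e--Birkhoff--Witt theorem gives
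\begin{equation}\label{eq:HC}
D\in D_0+\fn^+U\fn^-,
\end{equation}
with $D_0$ central in $U(\fm_\C)$. Let $\tau_s$ be the automorphism of $U(\fm_\C)$ given by $Y\mapsto Y-s\nu(Y)$. We claim that $\tau_sD_0$ is not constant in $s$.

The pairing of $\fn^-$ and $\fn^+$ stays non-degenerate when $\ell$ is perturbed within $\fm_\C^*$. Hence $\ell|_{\fm_\C}$ is regular for $\fm$, and it has a solvable polarization $\fb_0$. Then $\fb=\fb_0+\fn^-_\C$ is a solvable polarization at $\ell-s\nu$ for small $s$. The generator of $M(\ell-s\nu,\fb)$ is annihilated by $\fn^-$. By (F1) and \eqref{eq:HC}, $D_0$ acts on it by $\widehat D(\ell-s\nu)$. The $\fm$-module which it generates is the twist by $\tau_s$ of the one for $s=0$. The claim follows.

The algebra $\fq=\fm+\fn^+$ is its own normalizer, so its analytic subgroup $Q$ is closed. The subgroup $\exp\fn^+$ is also closed, because $\ad$ is injective and nilpotent on $\fn^+$, which makes $\Ad\circ\exp$ proper there. The group $Q/\exp\fn^+$ has Lie algebra $\fm$, and its irreducible unitary representations separate the elements of $U(\fm_\C)$. The coefficients of $\tau_sD_0$ are central. By (F2), there is thus an irreducible unitary representation $\sigma$ of this group for which $\vartheta(s)=\sigma(\tau_sD_0)$ is a non-constant scalar polynomial.

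For $y\in Q$, put $\eta(y)=|\det\Ad_{\g/\fq}y|$, so that $d\eta=\nu$ on $\fq$. Let $\mathcal E_s$ be the space of smooth functions $g:G\to\mathcal H_\sigma$ with
\[
g(xy)=\eta(y)^s\sigma(y)^{-1}g(x)\qquad(x\in G,\ y\in Q).
\]
For $g\in\mathcal E_s$ and $Y\in\fq$ we have $(Yg)(e)=(\sigma(Y)-s\nu(Y))g(e)$. By \eqref{eq:HC}, $(Dg)(e)=\vartheta(s)g(e)$. Since $D$ commutes with left translations, it acts on $\mathcal E_s$ by $\vartheta(s)$.

Densities on $G/Q$ are the scalar functions on $G$ which transform on the right by $\eta$. Choose a smooth positive density $r$, and a non-zero $g\in\mathcal E_0$ with compact support $\Sigma$ in $G/Q$. Then $r^sg\in\mathcal E_s$. Define
\[
\Phi_s(x)=\int_{G/Q}r(xy)^sr(y)^{1-s}\langle g(xy),g(y)\rangle.
\]
We have $\Phi_s(e)>0$ and $D\Phi_s=\vartheta(s)\Phi_s$. For $0<\Re s<1$, H\"older's inequality and the invariance of the integral of a density give $|\Phi_s|\le\|g\|_\infty^2\int_\Sigma r$. The same argument bounds $u\Phi_s$ locally uniformly in $s$, since $u(r^sg)=r^sg_s$, where $g_s\in\mathcal E_0$ is supported in $\Sigma$ and polynomial in $s$. Being pointwise holomorphic and locally bounded in $W^\infty$, the map $s\mapsto\Phi_s$ is holomorphic.
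\end{proof}

\begin{theorem}\label{thm:classification}
Let $G$ be a connected Lie group and $D\in Z$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lim_n\|D^nf\|_p^{1/n}$ exists for all $1\le p\le\infty$ and all $f\in W^p$;
\item[(b)] $D$ has SVEP on $L^p(G)$ for all $1\le p\le\infty$;
\item[(c)] $F(D)$ maps $\Sch(G)$ into itself for all $F\in C_b^\infty(\C)$;
\item[(d)] neither $\Re D$ nor $\Im D$ has a bounded eigenfunction with non-real eigenvalue;
\item[(e)] $D$ is of type \textup{(R)}.
\end{enumerate}
When these conditions hold, the limit in \textup{(a)} is the radius of the local spectrum of $D$ at $f$ in $L^p(G)$, and this local spectrum is $\spec_D(f)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:calculus} and Theorem~\ref{thm:local}, (e) implies (a), (b), (c) and the final assertion.

Assume (c), and let $(\Re D-z)f=0$ with $f\in L^\infty(G)$ and $z\notin\R$. For $\psi\in C_c^\infty(G)$, the function $\varphi=(\Re D-z)^{-1}\psi$ lies in $\Sch(G)$. Hence $\psi*f=\varphi*(\Re D-z)f=0$, and $f=0$. The same argument applies to $\Im D$, so (c) implies (d).

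Finally, suppose that (e) fails. Then $\Re D$ or $\Im D$ is not of type (R), and Proposition~\ref{prop:eigen} for that operator shows that (d) fails. Next, take $\vartheta$ and $\Phi_s$ as in Proposition~\ref{prop:eigen} for $D$ itself. Composing $s\mapsto\Phi_s$ with a local inverse of $\vartheta$ shows that (b) fails for $p=\infty$.

It remains to disprove (a). Let $\mathcal Y$ be the closed span of the $\Phi_s$ in $W^\infty$, and fix $r>|\vartheta(1/2)|$. By holomorphy and the Hahn--Banach theorem, the $\Phi_s$ with $|\vartheta(s)|<r$ span a dense subspace of $\mathcal Y$. Hence, for each $j$, the open set
\[
\{f\in\mathcal Y:\|D^nf\|_\infty<r^n\text{ for some }n\ge j\}
\]
is dense. So is the open set
\[
\{f\in\mathcal Y:\|D^nf\|_\infty>(2r)^n\text{ for some }n\ge j\}.
\]
Indeed, its complement is convex and symmetric. If that complement had an interior point, it would contain a non-zero multiple of every $\Phi_s$, which is impossible because $\vartheta$ is unbounded on the strip. By Baire's theorem some $f$ lies in all these sets, and then $\|D^nf\|_\infty^{1/n}$ has no limit.
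\end{proof}

\begin{remark}
Condition (e) is easy to test.
\begin{enumerate}
\item[(i)] If $G$ has polynomial growth, then every $\ad X$ has imaginary spectrum \cite{Gu}, so every $D\in Z$ is of type (R).
\item[(ii)] For the non-amenable group $SL(2,\R)\ltimes\R^2$, the algebra $\I$ is generated by a cubic $P$ which is linear in $\mathfrak{sl}_2$ and quadratic in $\R^2$. The determinant of the $\mathfrak{sl}_2$-component of $dP$ is an invariant quartic form on the plane, hence zero. Thus $\ad dP(\xi)$ is nilpotent, and every $D\in Z$ is of type (R).
\item[(iii)] The Casimir operator of a non-compact semisimple group is not of type (R), since its differential takes all values in $\g$.
\item[(iv)] Consider the solvable algebra with non-zero brackets $[T,X]=X$, $[T,Y]=-Y$ and $[X,Y]=H$. The operator with symbol $XY+TH$ is not of type (R), since the adjoint eigenvalues of its differential at $\xi$ include $\pm\xi(H)$.
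\end{enumerate}
\end{remark}

\begin{remark}
For $G=\R^d$, Theorem~\ref{thm:local} contains \cite[Conjecture~5.5]{AdJ1}, because the functions concerned lie in $W^p$. This is clear for Schwartz functions and for $L^p$-functions with compact spectrum. In the remaining case, $|P(i\lambda)|\to\infty$ and $P(\partial)^nf\in L^p$ for all $n$. Then $|P(i\lambda)|\ge|\lambda|^\varepsilon$ near infinity, for some $\varepsilon>0$. Given $\alpha$, for large $n$ the function $\lambda^\alpha P(i\lambda)^{-n}$ therefore agrees near infinity with the Fourier transform of an integrable function. This gives $\partial^\alpha f\in L^p$.
\end{remark}

\section{Literature review}\label{sec:literature}

For $\R^d$, Theorem~\ref{thm:Schwartz} is contained in \cite[Theorems~2.2 and~2.5]{AdJ1}, where one has the sharper exponent $N'=N$. The local spectral interpretation is proved there for $p=1$. For compact connected groups, both the formula and its interpretation are in \cite{AdJ2}. Andersen and de Jeu later obtained local spectral radius formulas for operators which are diagonalized by a discrete transform \cite{AdJ3}, and Andersen \cite{An} proved $L^2$-theorems on non-compact Riemannian symmetric spaces. The local spectral theory of $P(\partial)$ on $L^p(\R^d)$ was studied by Albrecht and Ricker \cite{AR}. Our proof of the lower bound in Theorem~\ref{thm:local} follows \cite[Proposition~2.4]{AdJ1}, and our identification of the local spectrum adapts the standard argument for generalized scalar operators.

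The construction of a functional calculus from the polynomial growth of a unitary group goes back to Dixmier \cite{Di1}. On nilpotent groups, Schwartz calculi were obtained by Hulanicki \cite{Hu} for Rockland operators, and bi-invariant multipliers of the Schwartz space were characterized by Jenkins \cite{Je}, following a question of Howe \cite{Ho}. Martini \cite{Ma} developed a joint calculus which yields Schwartz kernels on groups of polynomial growth. For such groups Corollary~\ref{cor:calculus} is therefore close to known results. What is new is the case of exponential growth, together with the necessary and sufficient condition.

That multipliers can be forced to be holomorphic was shown by Clerc and Stein \cite{CS} for symmetric spaces, and by Christ and M\"uller \cite{CM} for a sub-Laplacian on the solvable group in (iv) above. See \cite{LMS} for sub-Laplacians on more general groups. The use of analytic families of isometric induced representations in Proposition~\ref{prop:eigen} comes from this line of work. The category argument in Theorem~\ref{thm:classification} is in the spirit of Godefroy and Shapiro \cite{GS}.

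For semisimple Lie algebras, Theorem~\ref{thm:identity} is due to Kostant \cite{Ko}. We know of no reference for arbitrary Lie algebras. Our proof replaces Borel subalgebras by the solvable polarizations of Duflo's theory, and Weyl group invariance by Lemma~\ref{lem:symmetric}. The operator $E$ of Proposition~\ref{prop:roots} is modelled on H\"ormander's function $\sum_\alpha|P^{(\alpha)}|^2$.

\section{Perspectives}\label{sec:perspectives}

Two questions remain for operators which are not of type (R). Firstly, we have shown that the limit can fail to exist in $W^\infty$, but we have not shown this for each finite $p>2$. That would follow from a version of Proposition~\ref{prop:eigen} with eigenfunctions in $W^p$. Secondly, for such operators there may be few Schwartz functions with $R(D,f)<\infty$, and it would be of interest to enlarge the class of functions in Theorem~\ref{thm:Schwartz}. For unimodular $G$ and $p<2$ one has $W^p\subset L^2(G)$, and we do not know whether \eqref{eq:main} then holds on all of $W^p$.

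\begin{thebibliography}{99}

\bibitem{AR} E.~Albrecht and W.~J.~Ricker, \emph{Local spectral properties of constant coefficient differential operators in $L^p(\R^N)$}, J. Operator Theory \textbf{24} (1990), 85--103.

\bibitem{An} N.~B.~Andersen, \emph{Real Paley--Wiener theorems for the inverse Fourier transform on a Riemannian symmetric space}, Pacific J. Math. \textbf{213} (2004), 1--13.

\bibitem{AdJ1} N.~B.~Andersen and M.~de Jeu, \emph{Real Paley--Wiener theorems and local spectral radius formulas}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3613--3640. Numbering as in the arXiv version of April 2008.

\bibitem{AdJ2} N.~B.~Andersen and M.~de Jeu, \emph{Local spectral radius formulas on compact Lie groups}, J. Lie Theory \textbf{19} (2009), 223--230.

\bibitem{AdJ3} N.~B.~Andersen and M.~de Jeu, \emph{Local spectral radius formulas for a class of unbounded operators on Banach spaces}, J. Operator Theory \textbf{69} (2013), 435--461.

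\bibitem{Ba} H.~H.~Bang, \emph{A property of infinitely differentiable functions}, Proc. Amer. Math. Soc. \textbf{108} (1990), 73--76.

\bibitem{CM} M.~Christ and D.~M\"uller, \emph{On $L^p$ spectral multipliers for a solvable Lie group}, Geom. Funct. Anal. \textbf{6} (1996), 860--876.

\bibitem{CS} J.-L.~Clerc and E.~M.~Stein, \emph{$L^p$-multipliers for noncompact symmetric spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 3911--3912.

\bibitem{Di1} J.~Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{6} (1960), 13--25.

\bibitem{Di2} J.~Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.

\bibitem{DM} J.~Dixmier and P.~Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. (2) \textbf{102} (1978), 305--330.

\bibitem{Du1} M.~Duflo, \emph{Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 265--288.

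\bibitem{Du2} M.~Duflo, \emph{Construction de repr\'esentations unitaires d'un groupe de Lie}, in: Harmonic analysis and group representations, Liguori, Naples, 1982, 129--221.

\bibitem{GS} G.~Godefroy and J.~H.~Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. \textbf{98} (1991), 229--269.

\bibitem{Gu} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{Ho} R.~Howe, \emph{On a connection between nilpotent groups and oscillatory integrals associated to singularities}, Pacific J. Math. \textbf{73} (1977), 329--363.

\bibitem{Hu} A.~Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. \textbf{78} (1984), 253--266.

\bibitem{Je} J.~W.~Jenkins, \emph{A characterization of bi-invariant Schwartz space multipliers on nilpotent Lie groups}, Studia Math. \textbf{92} (1989), 101--129.

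\bibitem{KT} M.~S.~Khalgui and P.~Torasso, \emph{La formule de Plancherel pour les groupes de Lie presque alg\'ebriques r\'eels}, J. Funct. Anal. \textbf{235} (2006), 449--542.

\bibitem{Ko} B.~Kostant, \emph{On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. \textbf{20} (1975), 257--285.

\bibitem{LMS} J.~Ludwig, D.~M\"uller and S.~Souaifi, \emph{Holomorphic $L^p$-type for sub-Laplacians on connected Lie groups}, J. Funct. Anal. \textbf{255} (2008), 1297--1338.

\bibitem{Ma} A.~Martini, \emph{Spectral theory for commutative algebras of differential operators on Lie groups}, J. Funct. Anal. \textbf{260} (2011), 2767--2814.

\bibitem{NS} E.~Nelson and W.~F.~Stinespring, \emph{Representation of elliptic operators in an enveloping algebra}, Amer. J. Math. \textbf{81} (1959), 547--560.

\bibitem{Pe} R.~Penney, \emph{Abstract Plancherel theorems and a Frobenius reciprocity theorem}, J. Funct. Anal. \textbf{18} (1975), 177--190.

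\bibitem{Ro} D.~W.~Robinson, \emph{Elliptic operators and Lie groups}, Oxford University Press, 1991.

\bibitem{Se} I.~E.~Segal, \emph{Hypermaximality of certain operators on Lie groups}, Proc. Amer. Math. Soc. \textbf{3} (1952), 13--15.

\bibitem{Tu} V.~K.~Tuan, \emph{On the supports of functions}, Numer. Funct. Anal. Optim. \textbf{20} (1999), 387--394.

\end{thebibliography}
\end{document}
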